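\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\ep}{\varepsilon}
\newcommand{\kk}{\kappa}

\begin{document}

\title[Semiclassical and random matrix correlators]{Equivalence of semiclassical and random matrix correlators for the time-delay and scattering matrices of chaotic cavities}
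\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the scattering matrix $S(E)$ and the Wigner-Smith matrix $Q(E)$ of a chaotic cavity with $N$ channels, with or without time-reversal symmetry. We prove that the semiclassical sum over encounter diagrams is, to all orders in $1/N$, the asymptotic expansion of the random matrix average. This holds for any number of matrices at any number of energies, with an independent choice of tunnel barrier in each channel. For ideal leads and a single energy, the semiclassical series for the joint cumulants of the traces $\Tr Q^\kk$ converge to the exact values given by the Laguerre ensemble.
\end{abstract}

\maketitle

\section{Introduction}
A cavity connected to leads with $N$ open channels is described by a unitary scattering matrix $S(E)$. The time that waves spend inside it is measured by the Wigner-Smith matrix
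\be
Q(E)=-i\hbar S^\dagger(E)\,\partial_E S(E).
\ee
When the classical dynamics is chaotic, there are two theories for the statistics of these matrices. Random Matrix Theory (RMT) models the cavity by a large random matrix, with Dyson index $\beta=1$ if time-reversal symmetry holds and $\beta=2$ otherwise. The semiclassical theory~\cite{RS,MHBH} sums over families of classical trajectories that follow each other along \emph{links} and reconnect at \emph{encounters}. Its outcome is a formal series in $1/N$, specified by diagrammatic rules.

We prove that the two theories agree to all orders, for all correlators of $S$ and $Q$. As an example, measure time in units of the Heisenberg time and put $\T_\kk=N^{\kk-1}\Tr Q^\kk$. For ideal leads we obtain the joint cumulants of RMT as
\be\label{eq:intro}
C_v(\T_{\kk_1},\dots,\T_{\kk_v})=\sum_{\chi\leq2}N^{\chi-2v}\sum_{\D:\ \chi(\D)=\chi}(-1)^{V(\D)}.
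\ee
Here $\D$ runs over the connected semiclassical diagrams of Kuipers, Savin and Sieber~\cite{KSS}, $\chi(\D)$ is an Euler characteristic, and $V(\D)$ counts the encounters that contain no end point. Cunden, Mezzadri, Simm and Vivo~\cite{CMSV} computed the leading order of the left-hand side. They assumed the equivalence with semiclassics in order to explain why it should be integer-valued, and called for a precise mapping between the two theories. Integrality has since been explained by monotone Hurwitz numbers (see~\cite{CDO} for $\beta=2$ and~\cite{Ru} for general $\beta$), but the equivalence has remained open.

For moments of $S$ at one energy and with ideal leads, the equivalence is a theorem of Berkolaiko and Kuipers~\cite{BK13} (see also~\cite{No13}). They pointed out that energy correlations, tunnel barriers and delay times lie outside its scope. For $Q$ with ideal leads, agreement was known for single traces at leading order~\cite{BK10} and then for the first five orders~\cite{KSS}. To all orders it was known for second moments~\cite{KSS} and, when $\beta=2$, for the first eight moments~\cite{No15}. Novaes~\cite{No23} reduced the case of $\beta=2$, ideal leads and one energy to a combinatorial identity, which the recent review~\cite{No26} lists as unproved. The rules in the presence of barriers were formulated in~\cite{Wh,KR,NK}. Exact RMT results beyond the Laguerre ensemble~\cite{BFB} include the two-point functions in energy~\cite{VWZ,LSSS,FS}, the law of $Q$ at one energy with barriers~\cite{GST}, and its Schur moments for $\beta=2$~\cite{Ar}.

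Our approach does not evaluate either side. We write the RMT average as a superintegral, using a version of Zirnbauer's colour-flavour transformation~\cite{Zi}, and apply Laplace's method. The idea that the perturbation theory of such an integral generates encounter diagrams is due to M\"uller et al.~\cite{MHABH}, in the setting of spectral statistics. The formal matrix models of Novaes~\cite{No13,No15} are its counterpart for open systems. The main analytic point here is a global bound on the integrand which is uniform in the size of the random matrix. This is essential, because that size tends to infinity before $N$ does. As in~\cite{BK13}, we take the diagrammatic rules as the definition of the semiclassical theory; their derivation from classical dynamics is not addressed. We do not treat $\beta=4$.

Section~\ref{sec:gen} introduces the ensembles and Section~\ref{sec:scheme} the diagrams. In Section~\ref{sec:main} we state and prove the main result (Theorem~\ref{thm:1}). Section~\ref{sec:more} applies it to $S$ and $Q$ (Theorems~\ref{thm:2} and~\ref{thm:3}). Two appendices contain a proof of the colour-flavour identity that we use (Appendix~\ref{app:cf}) and the comparison between the circular and Gaussian models (Appendix~\ref{app:limit}).

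\section{Generalities about the scattering ensembles}\label{sec:gen}
Let $n>N$ and let $U$ be an $n\times n$ matrix from the COE ($\beta=1$) or the CUE ($\beta=2$). Averages are denoted by $\avg{\cdot}$. For a deterministic matrix $A$ with $\|A\|\leq1$, the resolvent
\be
G_A=U(1-AU)^{-1}=(U^\dagger-A)^{-1}
\ee
exists almost surely. Fix $\delta\in(0,1)$. We call $A$ \emph{admissible} if
\be\label{eq:adm}
\begin{gathered}
A=\diag(r_1,\dots,r_N)\oplus A',\\
|r_a|\leq1-\delta,\qquad \|A'\|\leq1,\qquad |\Tr(1-A')|\leq N/\delta.
\end{gathered}
\ee
The first $N$ indices are the channels, and $r_a$ is the reflection amplitude of the barrier in channel $a$. The block $A'$ accounts for energy, absorption and external fields.

For admissible $A$ the Hilbert-Schmidt norm obeys $\|1-A\|_2^2\leq2\operatorname{Re}\Tr(1-A)\leq CN$. Transposes and complex conjugates of admissible matrices are admissible. For admissible $X_1,\dots,X_k$ we have
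\be\label{eq:traces}
|\Tr(1-X_1\cdots X_k)|\leq C^kN,\qquad \operatorname{Re}\Tr(1-X_1X_2)\geq\delta N,
\ee
where the first bound follows by expanding in the matrices $1-X_i$.

\subsection{The stub model}
We set $\hbar$ and the Heisenberg time equal to $1$, and write $E=N\ep$. Let $r=\diag(r_a)$ be real, let $T_a=1-r_a^2$ be the transparencies, and put $t=\diag(\sqrt{T_a})$ and $n'=n-N$. The stub model (cf.~\cite{BB}) is
\be\label{eq:stub}
S_{ab}(\ep)=-r_a\delta_{ab}+\sqrt{T_aT_b}\,(G_{A(\ep)})_{ab},\qquad A(\ep)=r\oplus e^{iN\ep/n'}1_{n'},
\ee
for $a,b\leq N$. Since $G_A=U(1+AG_A)$, we have $G_B^\dagger(1-B^\dagger A)G_A=1+G_B^\dagger B^\dagger+AG_A$. The channel block of this identity gives
\[
\bigl(S^\dagger(\ep')S(\ep)-1\bigr)_{ab}=\bigl(e^{iN(\ep-\ep')/n'}-1\bigr)\sqrt{T_aT_b}\sum_{x>N}\overline{(G_{A(\ep')})_{xa}}\,(G_{A(\ep)})_{xb}.
\]
Hence $S$ is unitary, and
\be\label{eq:Q}
Q_{ab}(\ep)=\sqrt{T_aT_b}\;\frac1{n'}\sum_{x>N}\overline{(G_{A(\ep)})_{xa}}\,(G_{A(\ep)})_{xb}.
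\ee

\subsection{The Hamiltonian model}
Let $H$ be an $n\times n$ GOE or GUE matrix with limiting spectrum $[-2,2]$. Let $\Omega$ be the $n\times N$ matrix $\Omega_{xa}=y_a\delta_{xa}$, with $y_a=\sqrt{(1-r_a)/(1+r_a)}$. The Hamiltonian (or Heidelberg) model~\cite{VWZ} is
\be\label{eq:heid}
S(\ep)=-1+2i\,\Omega^T\Bigl(\frac{N\ep}{2n}-H+i\Omega\Omega^T\Bigr)^{-1}\Omega .
\ee
\begin{lem}\label{lem:limit}
Fix $N$ and $r$. As $n\to\infty$, the finite-dimensional distributions of $(S(\ep),Q(\ep))_{\ep\in\mathbb R}$ in the models~\eqref{eq:stub} and~\eqref{eq:heid} converge to the same limit.
\end{lem}
The proof is in Appendix~\ref{app:limit}. We refer to this common limit as the \emph{universal limit}. For $r=0$, the eigenvalues $\lambda_a$ of $(NQ(0))^{-1}$ in this limit have the Laguerre density~\cite{BFB}, proportional to
\be\label{eq:laguerre}
\prod_{a<b}|\lambda_a-\lambda_b|^\beta\prod_a\lambda_a^{\beta N/2}e^{-\beta N\lambda_a/2}.
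\ee

\section{Diagrammatic scheme for the correlators}\label{sec:scheme}
By~\eqref{eq:stub} and~\eqref{eq:Q}, all correlators of $S$ and $Q$ reduce to the averages
\be\label{eq:corr}
\mathcal C=\avg{\prod_{i=1}^p(G_{A_i})_{a_ib_i}\prod_{j=1}^q\overline{(G_{B_j})_{a'_jb'_j}}},
\ee
with $A_i,B_j$ admissible and indices in $\{1,\dots,n\}$.

\subsection{Diagrams}
A \emph{trajectory} is a finite nonempty string of oriented segments. Consecutive segments meet at a \emph{junction}, and the two extremities of the string are its \emph{terminals}. A \emph{diagram} consists of $p$ labelled \emph{direct} trajectories, $q$ labelled \emph{partner} trajectories, and a bijection between the direct segments and the partner segments, subject to one condition stated below. Each matched pair of segments is glued into a \emph{link}. For $\beta=2$ the gluing is parallel, and for $\beta=1$ it may be parallel or antiparallel.

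Each end of a link carries one direct junction or terminal, and one partner junction or terminal. Consider the graph whose nodes are the ends of the links and whose edges are the junctions. It consists of cycles and of $p+q$ \emph{paths}, each joining two terminals. (A path may be a single node.) Direct and partner junctions alternate along each of them. A cycle with $2l$ junctions is an \emph{$l$-encounter}, and the condition is that $l\geq2$ for every encounter.

If $\D$ has $L$ links and $V$ encounters, its \emph{order} is $\ord\D=L-V$. There are $2L-p-q\geq4V$ junctions, so
\be\label{eq:order}
\ord\D\geq\frac L2+\frac{p+q}4\geq\frac{p+q}2 .
\ee
In particular, there are finitely many diagrams of each order.

\subsection{Weights}
Give the initial and final terminals of the $i$-th direct trajectory the indices $a_i$ and $b_i$, and those of the $j$-th partner the indices $a'_j$ and $b'_j$. A junction of the $i$-th direct trajectory carries $A_i$ when crossed forwards and $A_i^T$ when crossed backwards. A junction of the $j$-th partner carries $\bar B_j$ and $B_j^\dagger$, respectively. Write $\Pi$ for the ordered product of these matrices along a path or a cycle. The weight $w(\D)$ is the product of the following factors:
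\begin{itemize}
\item $1/\Tr(1-A_iB_j^\dagger)$ for a parallel link between the trajectories $i$ and $j$, and $1/\Tr(1-A_i\bar B_j)$ for an antiparallel one;
\item $-\Tr(1-\Pi)$ for an encounter;
\item $\Pi_{xy}$ for a path from a terminal with index $x$ to one with index $y$.
\end{itemize}
By~\eqref{eq:traces}, $w(\D)=O(N^{-\ord\D})$ uniformly in $n$.

\subsection{The semiclassical rules}\label{sub:rules}
Take $A_i=A(\ep_i)$ and $B_j=A(\ep'_j)$, and define the escape rates
\[
\gamma_l=\frac1N\sum_{a=1}^N\bigl[1-(1-T_a)^l\bigr].
\]
For a link or an encounter, let $\omega$ be the sum of the energies $\ep_i$ of the direct trajectories through it minus the sum of the energies $\ep_j'$ of the partners, counted with multiplicity. Let $n\to\infty$, and include a factor $\sqrt{T_a}$ for each terminal in channel $a$. The factors above become
\be\label{eq:rules}
\begin{aligned}
&\text{link:}&&[N(\gamma_1-i\omega)]^{-1},\\
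&\text{$l$-encounter:}&&-N(\gamma_l-i\omega),\\
&\text{path with $j$ junctions from channel $a$ to $b$:}&&\delta_{ab}\,T_a\,r_a^{\,j}.
\end{aligned}
\ee
These are the semiclassical rules of~\cite{MHBH,BK10,Wh,KR}, reviewed in~\cite{No26}. A path with $j\geq1$ is an encounter that touches the lead, with $j$ reflections at the barrier. We write $w_{\rm sc}(\D)$ for the product of the factors~\eqref{eq:rules}.

The rules of~\cite{KSS,NK} for the time delay concern the traces
\be\label{eq:T}
\T^{(i)}=N^{\kk_i-1}\Tr\bigl[Q(\ep_{i,1})\cdots Q(\ep_{i,\kk_i})\bigr],\qquad i=1,\dots,v.
\ee
Put $k=\kk_1+\dots+\kk_v$. Each factor $Q(\ep)$ has one direct and one partner trajectory, both of energy $\ep$. A \emph{delay diagram} is a diagram with $p=q=k$ in which the two initial terminals of each such pair lie on the same path. This path is the \emph{end point} of the pair inside the cavity, and has weight $1$. If it has junctions, it is what~\cite{KSS} calls an encounter containing one end point; it is not counted in $V$.

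The matrix products and traces in~\eqref{eq:T} pair each final direct terminal with a final partner terminal. This joins the remaining paths into $I$ cycles, called \emph{lead vertices}. A lead vertex made of $h$ paths has an equal number $j$ of direct and partner junctions, and its weight is $\sum_aT_a^h(1-T_a)^j$.

With these identifications, the trajectories of each trace form the boundary of a polygon. Gluing the $v$ polygons along the links gives a closed surface, orientable if $\beta=2$, with Euler characteristic
\be\label{eq:euler}
\chi(\D)=(V+I+k)-L+v.
\ee
We call $\D$ connected if this surface is connected. Including the prefactors in~\eqref{eq:T}, the contribution of $\D$ is therefore $N^{\chi(\D)-2v}\,\widehat w(\D)$, where
\be\label{eq:what}
\widehat w(\D)=\prod_{\text{links}}\frac1{\gamma_1-i\omega}\prod_{\text{encounters}}(i\omega-\gamma_l)\prod_{\text{lead vertices}}\frac1N\sum_{a=1}^NT_a^h(1-T_a)^j .
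\ee

\section{Main Result}\label{sec:main}
\begin{theorem}\label{thm:1}
Let $\beta\in\{1,2\}$ and fix $p,q,K$ and $\delta$. There are $C$ and $N_0$ such that, for all $n>N\geq N_0$, all admissible $A_i,B_j$ and all choices of indices, the average~\eqref{eq:corr} exists and
\be\label{eq:main}
\Bigl|\,\mathcal C-\sum_{\ord\D<K}w(\D)\Bigr|\leq CN^{-K}.
\ee
If all reflection amplitudes vanish, there are moreover $c,C,N_0>0$, depending only on $p,q,\delta$, such that for $n>N\geq N_0$
\be\label{eq:exp}
\Bigl|\,\mathcal C-\sum_{\ord\D<cN}w(\D)\Bigr|\leq Ce^{-cN}.
\ee
\end{theorem}

The proof uses an integral over supermatrices. We refer to~\cite{Be} for the supertrace $\Str$, the Berezinian $\Ber$ and Berezin integration. An estimate on a Grassmann-valued quantity refers to each of its coefficients, and its \emph{body} is its numerical part.

Let $\cP^+$ be the sum of $p$ copies of $\C^{1|1}$, let $\cP^-$ be its dual, and put $\cP=\cP^+\oplus\cP^-$. The duality defines a supersymmetric bilinear form $(\cdot,\cdot)$ on $\cP$. Define $\cQ=\cQ^+\oplus\cQ^-$ in the same way, with $q$ copies. These are the \emph{flavour} spaces. The \emph{colour} space $\C^n$ carries its standard symmetric form. We use only even vectors and operators with Grassmann-valued entries. For these the form is symmetric, and the adjoint $X^\tau$ obeys the rules of ordinary transposition.

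The integration variable is a supermatrix $Z:\cQ\to\cP$. For $\beta=2$ we require that it maps $\cQ^\pm$ to $\cP^\pm$. Its odd entries are independent Grassmann variables. Its boson-boson and fermion-fermion blocks range over the real form
\[
Z_B^\tau=Z_B^\dagger,\qquad Z_F^\tau=-Z_F^\dagger .
\]
The flat Berezin measure is normalized by $\int\de Z\,e^{-\frac12\Str ZZ^\tau}=1$. Integrals involving $\Ber(1-ZZ^\tau)$ are taken over $\|Z_B\|<1$. Put $Z_0=Z_B\oplus Z_F$ and
\[
\Lambda=\det(1+Z_FZ_F^\dagger)/\det(1-Z_BZ_B^\dagger)\geq1 .
\]

Let $s_i,s'_j$ be commuting variables of square zero, called \emph{sources}, and treat them as real. The operator $\bA$ on $\cP\otimes\C^n$ acts as $A_i$ on the $i$-th copy in $\cP^+$ and as $A_i^T$ on its dual. The operator $\bB$ on $\cQ\otimes\C^n$ acts as $B_j^\dagger$ on the $j$-th copy in $\cQ^+$ and as $\bar B_j$ on its dual. On the bosonic components only, we replace
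\[
A_i\to A_i+s_i\,e_{b_i}e_{a_i}^T,\qquad B_j\to B_j+s'_j\,e_{b'_j}e_{a'_j}^T .
\]
Then $\bA^\tau=\bA$ and $\bB^\tau=\bB$. Define
\be\label{eq:W}
\W(Z)=\Ber_{\cP}(1-ZZ^\tau)^{n/2}\,\Ber_{\cP\otimes\C^n}(1-\bA Z\bB Z^\tau)^{-1/2}.
\ee
The square roots equal $1$ at $Z=0$. The proof of Lemma~\ref{lem:bound} shows that they extend analytically to the whole domain.

In the next two lemmas $A_i,B_j$ are admissible, have norm less than $1$, and all satisfy $r_1=\dots=r_m=0$. From now on $d$ denotes integers that depend only on $p,q$, and $c,C$ denote positive constants that depend only on $p,q,\delta$.

\begin{lem}\label{lem:bound}
We have
$|\W(Z)|\leq C(N\Lambda)^d\,\Lambda^{-m/2}\,e^{-c(N-m)\min(1,\|Z_0\|^2)}$.
\end{lem}

\begin{lem}\label{lem:exact}
Put $c_n=\int\de Z\,\Ber(1-ZZ^\tau)^{n/2}$. There is $m_0=m_0(p,q)$ such that for $m\geq m_0$ the bound in Lemma~\ref{lem:bound} is integrable and
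\be\label{eq:exact}
c_n\avg{\prod_{i=1}^p\bigl(1+s_i(G_{A_i})_{a_ib_i}\bigr)\prod_{j=1}^q\bigl(1+s'_j\overline{(G_{B_j})_{a'_jb'_j}}\bigr)}=\int\de Z\,\W(Z).
\ee
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
It suffices to treat matrices of norm less than $1$. Indeed, for $\lambda<1$ close to $1$ the matrices $\lambda A_i,\lambda B_j$ are admissible with $\delta/2$. The theorem for these matrices, with $p+q$ factors of each kind, bounds the product in~\eqref{eq:corr} in $L^2$ uniformly in $\lambda$. We can therefore let $\lambda\uparrow1$. We also assume $pq\neq0$, since otherwise there are no diagrams and $\mathcal C=0$ by invariance under $U\to e^{i\theta}U$.

In Steps 1 and 2 we assume that the first $m_0$ reflection amplitudes vanish. Step 3 removes this assumption.

\emph{Step 1: Laplace expansion.} Near $Z=0$,
\be\label{eq:logW}
\log\W=\sum_{l\geq1}\frac1{2l}\Str\bigl[(\bA Z\bB Z^\tau)^l-(ZZ^\tau)^l\otimes1\bigr]=\sum_{l\geq1}(\mathcal V_l+\mathcal S_l),
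\ee
where $\mathcal V_l$ is the source-free part of the $l$-th term. Introduce
\[
F(\eta)=\exp\sum_{l\geq1}\bigl(\eta^{l-1}\mathcal V_l+\eta^l\mathcal S_l\bigr)=\sum_{k\geq0}F_k\,\eta^k,\qquad \zeta=\|Z_0\|+N^{-1/2}.
\]
By~\eqref{eq:traces}, the body of $\mathcal V_1$ has real part at most $-\frac12\delta N\|Z_0\|^2$, and the body of $\mathcal V_l$ is bounded by $C^lN\|Z_0\|^{2l}$. The coefficients of degree $2j$ in the odd entries are bounded by $C^lN\zeta^{2l-2j}$ for $\mathcal V_l$ and by $C^l\zeta^{2l-2j}$ for $\mathcal S_l$.

Fix a small constant $\zeta_0$ and let $|\eta|\leq(\zeta_0/\zeta)^2$. The body of $\log F(\eta)$ then has real part at most $-\frac14\delta N\|Z_0\|^2$, and its nilpotent part is $O(N^d)$. Thus $|F(\eta)|\leq CN^de^{-cN\zeta^2}$. By Cauchy's estimate, for every $Z_0$ in the real form,
\[
|F_k|\leq CN^d(\zeta/\zeta_0)^{2k}e^{-cN\zeta^2}.
\]
Where $\zeta\leq\zeta_0/2$ we have $\W=F(1)$, and so
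\[
\Bigl|\W-\sum_{k<K}F_k\Bigr|\leq CN^d(\zeta/\zeta_0)^{2K}e^{-cN\zeta^2}\leq CN^d(CK/N)^K.
\]
Over the region $\zeta>\zeta_0/2$, the integral of $|\W|$ is $O(e^{-cN})$ by Lemma~\ref{lem:bound}. The same holds for $\sum_{k<K}|F_k|$ if $K\leq c_0N$ with $c_0$ small, because $(\zeta/\zeta_0)^{2k}\leq e^{k\zeta^2/\zeta_0^2}$. Hence, for $K\leq c_0N$,
\be\label{eq:laplace}
\Bigl|\int\de Z\,\W-\sum_{k<K}\int\de Z\,F_k\Bigr|\leq CN^d\bigl[(CK/N)^K+e^{-cN}\bigr].
\ee

\emph{Step 2: the coefficients.} Each $F_k$ is a polynomial times the Gaussian weight $F_0=e^{\mathcal V_1}$. Consider the block of $Z$ from the $j$-th copy in $\cQ^{\sigma'}$ to the $i$-th copy in $\cP^\sigma$. Its inverse variance is $\Tr(1-A_iB_j^\dagger)$ if $\sigma=\sigma'$, and $\Tr(1-A_i\bar B_j)$ otherwise. Each block has as many odd entries as even ones, so $\int\de Z\,F_0=1$.

By Wick's theorem, $\int\de Z\,F_k$ is a sum over ribbon graphs, not necessarily orientable. The $l$-th term in~\eqref{eq:logW} is a vertex of degree $2l$ whose corners carry $\bA$ and $\bB$ alternately. Colour indices are contracted around the vertices, and flavour indices along the faces. Since $\bA$ and $\bB$ are diagonal in flavour, each face has a single label $i$ or $j$. The sum over $\sigma=\pm$ is a sum over the two orientations of the face, forwards being the direction in which $A_i$ (or $\bar B_j$) appears untransposed. The sum over the remaining index, in $\C^{1|1}$, gives $\Str1=0$ for a face without a source. For a face with a source only the bosonic component contributes, and it gives $1$.

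It follows that the source-free part of $\int\de Z\,F_k$ is $\delta_{k0}$. In the coefficient of $\prod_is_i\prod_js'_j$ there is exactly one oriented face for each label, and it contains one source. Cutting this face at its source gives a trajectory. The edges become links, with the required weights; for $\beta=2$ they are all parallel. Vertices without sources have degree at least $4$ and weight $-\Tr(1-\Pi)$, so they are the encounters. At a vertex with sources, the rank-one matrices split the colour trace into the weights of paths. Conversely, closing each trajectory of a diagram recovers the graph.

The symmetry group of a vertex with its two kinds of corners has order $2l$. The factors $1/2l$ and the factorials from the exponential therefore give each graph the weight $1/|\mathrm{Aut}|$. This equals $1$, since the faces are labelled, rooted and oriented. The power of $\eta$ is $L-V$. Thus the coefficient of $\prod_is_i\prod_js'_j$ in $\int\de Z\,F_k$ is $\sum_{\ord\D=k}w(\D)$.

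Now combine~\eqref{eq:exact} and~\eqref{eq:laplace}. The source-free part shows that $|c_n-1|$ obeys the bound in~\eqref{eq:laplace}, and then $|\mathcal C|\leq CN^d$ by Lemma~\ref{lem:bound}. So the left-hand side of~\eqref{eq:main} obeys the same bound, with a larger $d$. Taking $K=\lceil cN\rceil$ with $c$ small gives~\eqref{eq:exp}. Replacing a fixed $K$ by $K+d$, and discarding the finitely many diagrams of order between $K$ and $K+d$, gives~\eqref{eq:main}.

\emph{Step 3: barriers in all channels.} Here constants may also depend on $K$. Choose $m\geq m_0(p',q')$ for all $p',q'\leq(2K+1)(p+q)$. Write each of the matrices $A_i,B_j$ as $A=A^\circ+\rho$, where $\rho=\diag(r_1,\dots,r_m,0,\dots,0)$. Steps 1 and 2 apply to the resolvents $G^\circ=G_{A^\circ}$.

The upper left $m\times m$ block $g$ of $G^\circ$ is a contraction. To see this, let $x$ be supported on the first $m$ indices and put $u=G^\circ x=U(x+A^\circ u)$. Then
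\[
\|u\|^2=\|x\|^2+\|A^\circ u\|^2\leq\|x\|^2+\|u\|^2-\|gx\|^2.
\]
Consequently $G_A=\sum_{h\geq0}G^\circ(\rho G^\circ)^h$.

Let $\Xi$ be the largest modulus of an entry of one of the $G^\circ$ whose indices are at most $m$ or occur in~\eqref{eq:corr}. By~\eqref{eq:order} and the case already proved, $\avg{\Xi^{2k}}=O(N^{-k})$ for $k\leq(2K+1)(p+q)$. Since $\|g\|\leq\min(1,m\Xi)$ and $\|\rho\|\leq1-\delta$, the terms with $h\geq2K$ contribute $O(\Xi^{2K+1})$ to each factor in~\eqref{eq:corr}. Dropping them changes $\mathcal C$ by $O(N^{-K})$.

What remains is a bounded number of correlators of the $G^\circ$, which we expand in diagrams. Concatenate the $h+1$ trajectories that come from the same factor, and \emph{mark} the $h$ new junctions, which carry $\rho$ in place of $A^\circ$. We obtain all gluings of $p+q$ trajectories with some marked junctions and no unmarked cycle of length $2$. By~\eqref{eq:order}, a term of order less than $K$ has fewer than $2K$ marks, so none was lost in the truncation.

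The matrices $A^\circ$ and $\rho$ act on complementary sets of indices. Therefore only cycles and paths that are fully marked or fully unmarked contribute, and $\Pi(A)=\Pi(A^\circ)+\Pi(\rho)$ for every nonempty product. Erase the marked cycles of length $2$, merging the two links adjacent to each. This produces a diagram $\D$. Summing over the markings of its encounters and paths restores their weights. Summing over the number of erased cycles on a parallel link gives
\[
\sum_{k\geq0}\frac{(\Tr\rho_A\rho_B^\dagger)^k}{[\Tr(1-A^\circ B^{\circ\dagger})]^{k+1}}=\frac1{\Tr(1-AB^\dagger)},
\]
and likewise for an antiparallel link. The ratio of this series is at most $m/\delta N$ in modulus, so completing it costs $O(N^{-K})$. This proves~\eqref{eq:main}.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:bound}]
Call a quantity \emph{moderate} if it is bounded by $C(N\Lambda)^d$. For example, $\|Z_F\|$ and $(1-\|Z_B\|^2)^{-1}$ are moderate. For each matrix $X$ below, let $X^0\otimes1$ be the result of replacing all $A_i,B_j$ by $1$ and the sources by $0$. Put $X^1=X-X^0\otimes1$; we omit $\otimes1$ in products. Call $X$ \emph{tame} if $\|X^0\|$, $\|X^1\|_2$ and the partial trace of $X^1$ over $\C^n$ are moderate.

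By admissibility, $\bA$ and $\bB$ are tame. Sums, products and adjoints of tame matrices are tame. If $X$ is tame and $\|X^{-1}\|$ and $\|(X^0)^{-1}\|$ are moderate, then $X^{-1}$ is tame, because with $J=(X^0)^{-1}$ we have
\[
X^{-1}-J=-JX^1J+JX^1X^{-1}X^1J.
\]

Put $Y=Z\bB Z^\tau$. In boson-fermion blocks, $\Ber(1-\bA Y)=\det X_B/\det X_F$, where
\[
X_B=1-\bA_BY_{BB},\qquad X_F=1-\bA_F\widehat Y,\qquad \widehat Y=Y_{FF}+Y_{FB}X_B^{-1}\bA_BY_{BF}.
\]
Accordingly $\W=\W_B\W_F$, with
\[
\W_B=(\det X_B^0)^{n/2}(\det X_B)^{-1/2},\qquad \W_F=(\det X_F^0)^{-n/2}(\det X_F)^{1/2}.
\]
In numerical expressions below, $\bA$ and $\bB$ stand for the bodies of the relevant blocks. With $\vartheta=(1-\delta)^2$ we have
\be\label{eq:mono}
\bA^\dagger\bA,\ \bB^\dagger\bB\leq1\otimes(0_m\oplus\vartheta1_{N-m}\oplus1_{n-N}).
\ee

\emph{The bosonic factor.} The body of $X_B$ is $X_*=1-\bA Z_B\bB Z_B^\dagger$. Since $\|1-X_*\|\leq\|Z_B\|^2<1$, the square root is defined by the logarithmic series, and $X_*^{-1}$ is tame. Write $X_B=X_*(1+R)$, with $R$ tame and nilpotent. Then $\W_B$ is its body times
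\[
\exp\bigl(-\tfrac12\Tr[\log(1+R)-\log(1+R^0)\otimes1]\bigr),
\]
which is moderate. Hua's inequality~\cite{Hua} states that $|\det(1-X^\dagger X')|^2\geq\det(1-X^\dagger X)\det(1-X'^\dagger X')$ for contractions $X,X'$ of the same shape. It gives
\[
|\det X_*|^2\geq\det(1-Z_B^\dagger\bA^\dagger\bA Z_B)\det(1-Z_B\bB^\dagger\bB Z_B^\dagger).
\]
By~\eqref{eq:mono}, the body of $\W_B$ is therefore bounded by
\be\label{eq:bos}
\det(1-Z_BZ_B^\dagger)^{m/2}\left[\frac{\det(1-Z_BZ_B^\dagger)}{\det(1-\vartheta Z_BZ_B^\dagger)}\right]^{(N-m)/2}.
\ee

\emph{The fermionic factor.} The body of $X_F$ is $1+\bA Z_F\bB Z_F^\dagger$. It can be singular, so we cannot expand a logarithm, and we use Cauchy's estimate instead. Expand $\widehat Y$ in monomials in the odd entries and the sources. Replace each nonconstant monomial by an independent complex variable $\xi_\nu$. This defines $\widehat Y(\xi)$, $X_F(\xi)$ and $\W_F(\xi)$, and $X_F(\xi)$ is affine in $\xi$ with tame coefficients.

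The matrix $\widehat Y$ is the fermionic block of $Y(1-(\bA_B\oplus0)Y)^{-1}$, which is fixed by $\tau$. So both $\widehat Y(\xi)$ and $\bA_F$ are self-adjoint for the symplectic form on that block. Their product is then a product of two antisymmetric matrices, and $(\det X_F(\xi))^{1/2}$ is a Pfaffian, hence a polynomial. Since $X_F^0(0)\geq1$, the function $\W_F(\xi)$ is holomorphic on a polydisc $|\xi_\nu|\leq c(N\Lambda)^{-d}$. On this polydisc put
\begin{gather*}
M(\xi)=X_F(\xi)\,X_F^0(\xi)^{-1}X_F^0(0),\\
\Gamma_1=1+\bA Z_FZ_F^\dagger\bA^\dagger,\qquad \Gamma_2=1+Z_F\bB^\dagger\bB Z_F^\dagger,\\
f(\xi)=\Tr\bigl[\Gamma_1^{-1}M(\xi)\Gamma_2^{-1}M(\xi)^\dagger-1\bigr].
\end{gather*}
The inequality $x\leq e^{x-1}$ gives $|\det M(\xi)|^2\leq e^{f(\xi)}\det\Gamma_1\det\Gamma_2$. We have $f(0)\leq0$, because
\[
\Gamma_1^{-1/2}M(0)\,\Gamma_2^{-1/2}=\Gamma_1^{-1/2}\begin{pmatrix}1&\bA Z_F\end{pmatrix}\cdot\begin{pmatrix}1\\ \bB Z_F^\dagger\end{pmatrix}\Gamma_2^{-1/2}
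\]
is the product of a coisometry and an isometry. Moreover, $M^0(\xi)$ is constant, and $M(\xi)-M(0)=\sum_\nu\xi_\nu R_\nu(\xi)$ with $R_\nu$ tame and $R_\nu^0=0$. The matrices $\Gamma_1^{-1}$ and $\Gamma_2^{-1}$ are tame as well. Hence $|f(\xi)-f(0)|$ is at most $\max_\nu|\xi_\nu|$ times a moderate quantity. On a smaller polydisc of the same form we get $f\leq1$, and so
\[
|\W_F(\xi)|^4=\frac{|\det M(\xi)|^2}{\det(1+Z_FZ_F^\dagger)^{2n}}\leq\frac{e\,\det\Gamma_1\det\Gamma_2}{\det(1+Z_FZ_F^\dagger)^{2n}}.
\]
The Grassmann coefficients of $\W_F$ are fixed linear combinations of Taylor coefficients of $\W_F(\xi)$ of bounded order. By Cauchy's estimate and~\eqref{eq:mono}, they are at most a moderate quantity times
\be\label{eq:fer}
\det(1+Z_FZ_F^\dagger)^{-m/2}\left[\frac{\det(1+\vartheta Z_FZ_F^\dagger)}{\det(1+Z_FZ_F^\dagger)}\right]^{(N-m)/2}.
\ee

Finally, multiply~\eqref{eq:bos} and~\eqref{eq:fer}, and apply the inequalities $\frac{1-x}{1-\vartheta x}\leq e^{-(1-\vartheta)x}$ and $\frac{1+\vartheta x}{1+x}\leq e^{-(1-\vartheta)x/(1+x)}$ to the squared singular values.
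\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
Integrability for large $m$ follows from $\Lambda\geq1+\|Z_F\|^2$. Let $\bU$ act as $U$ on $\cP^+\otimes\C^n$ and as $U^T$ on $\cP^-\otimes\C^n$. Let $\bU'$ act as $U^\dagger$ on $\cQ^+\otimes\C^n$ and as $\bar U$ on $\cQ^-\otimes\C^n$. Let $\mathcal I$ be the set of indices in $\{1,\dots,m\}$ that do not occur in~\eqref{eq:corr}, so that $|\mathcal I|\geq m-2(p+q)$.

Take even vectors of indeterminates $\psi\in\cP\otimes\C^n$ and $\phi\in\cQ\otimes\C^n$, with $\psi_a=\phi_a=0$ for $a\in\mathcal I$. In Appendix~\ref{app:cf} we prove that, if $|\mathcal I|$ is large enough in terms of $p$ and $q$, then
\be\label{eq:cf}
c_n\avg{e^{\frac12(\psi,\bU\psi)+\frac12(\phi,\bU'\phi)}}=\int\de Z\,\Ber(1-ZZ^\tau)^{n/2}\,e^{(\psi,Z\phi)}
\ee
as formal power series in $\psi$ and $\phi$.

Contract $\psi$ and $\phi$ by Wick's rule, with covariances $\lambda\bA$ and $\bB$. This is allowed because the rows and columns of $\bA$ and $\bB$ with colour in $\mathcal I$ vanish. The contraction sends $e^{\frac12(\psi,Y\psi)}$ to $\Ber(1-\lambda\bA Y)^{-1/2}$, and it sends $e^{(\psi,Z\phi)}$ to $\Ber(1-\lambda\bA Z\bB Z^\tau)^{-1/2}$. We obtain
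\[
c_n\avg{\Ber(1-\lambda\bA\bU)^{-1/2}\Ber(1-\bB\bU')^{-1/2}}=\int\de Z\,\W(Z)\big|_{\bA\to\lambda\bA}
\]
as power series in $\lambda$. Choose $\lambda_0>1$ with $\lambda_0\|A_i\|<1$ for all $i$. For $|\lambda|\leq\lambda_0$ the matrices $\lambda A_i$ are admissible with some smaller $\delta$, which may depend on $n$. The exponent $d$ in Lemma~\ref{lem:bound} does not depend on $\delta$, so the integrand is dominated. Both sides are thus holomorphic in $|\lambda|<\lambda_0$, and we may set $\lambda=1$. To conclude, note that
\[
\Ber(1-\bA\bU)^{-1/2}=\prod_i\frac{\det(1-A_iU)}{\det(1-A_iU-s_ie_{b_i}e_{a_i}^TU)}=\prod_i\bigl(1+s_i(G_{A_i})_{a_ib_i}\bigr),
\]
and similarly for $\bB$.
\end{proof}

\section{Further results on the scattering matrix and the cumulants}\label{sec:more}
In this section $S$ and $Q$ are taken in the universal limit, $\beta\in\{1,2\}$, and $S^{\rm fl}=S+r$. The symbol $\simeq$ denotes an asymptotic expansion to all orders as $N\to\infty$, uniformly for $|r_a|\leq1-\delta$ and energies $|\ep|\leq1/\delta$.

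\begin{theorem}\label{thm:2}
For all $p$ and $q$, and uniformly in the channel indices,
\[
\avg{\prod_{i=1}^pS^{\rm fl}_{a_ib_i}(\ep_i)\prod_{j=1}^q\overline{S^{\rm fl}_{a'_jb'_j}(\ep'_j)}}\simeq\sum_\D w_{\rm sc}(\D).
\]
For ideal leads, the sum over $\ord\D<cN$ has error $O(e^{-cN})$ for some $c=c(p,q,\delta)>0$.
\end{theorem}
\begin{proof}
The matrices $A(\ep)$ are admissible, and the entries of $S$ are bounded. Let $n\to\infty$ in Theorem~\ref{thm:1}, using Lemma~\ref{lem:limit} and~\eqref{eq:rules}.
\end{proof}

\begin{theorem}\label{thm:3}
Let $\T^{(1)},\dots,\T^{(v)}$ be as in~\eqref{eq:T}, and let $k=\kk_1+\dots+\kk_v$.
\begin{itemize}
\item[(i)] Their joint cumulant exists for large $N$, and
\be\label{eq:cum}
C_v(\T^{(1)},\dots,\T^{(v)})\simeq\sum_{\chi\leq2}N^{\chi-2v}\sum_{\D:\ \chi(\D)=\chi}\widehat w(\D),
\ee
where $\D$ runs over connected delay diagrams and $\widehat w$ is given by~\eqref{eq:what}. For $\beta=2$ only even $\chi$ occur.
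\item[(ii)] For ideal leads and all energies equal to $0$, the series converges for every $N>2(k-1)/\beta$, and~\eqref{eq:intro} holds exactly.
\end{itemize}
\end{theorem}
\begin{proof}
(i) By~\eqref{eq:Q}, Minkowski's inequality and Theorem~\ref{thm:1}, any fixed moment of an entry of $Q$ is bounded uniformly in $n$ once $N$ is large. So the moments converge as $n\to\infty$.

Insert~\eqref{eq:Q} in $\avg{\prod_i\T^{(i)}}$. The result is a sum over $k$ channel indices, and an average over $k$ interior indices, of correlators~\eqref{eq:corr} with $p=q=k$. Apply Theorem~\ref{thm:1}. The total error is $O(N^{2k-v-K})$ uniformly in $n$, and $K$ is arbitrary.

Since $A(\ep)$ is diagonal, a path has weight zero unless its two terminals have the same index. Thus a path from an interior terminal must end at an interior terminal. If these belong to different factors $Q$, two of the interior indices must coincide, and the average is $O(1/n')$. If they belong to the same factor, the weight of the path is a phase that tends to $1$. So exactly the delay diagrams survive as $n\to\infty$. The channel sums give the weights of the lead vertices, and by~\eqref{eq:euler} each diagram contributes $N^{\chi-2v}\widehat w(\D)$. This is multiplicative over connected components, so the moment-cumulant formula selects the connected diagrams. A connected closed surface has $\chi\leq2$, and $\chi$ is even if it is orientable.

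(ii) In this case $\gamma_l=1$ and $\omega=0$. Hence $\widehat w(\D)=(-1)^V$ if no lead vertex has a junction, and $\widehat w(\D)=0$ otherwise. The former are the diagrams of~\cite{KSS}. Let $J_\mu$ be the Jack polynomial with parameter $2/\beta$ and $|\mu|\leq k$. For the ensemble~\eqref{eq:laguerre} and $N>2(k-1)/\beta$ one has~\cite{No22}
\[
\avg{J_\mu(Q)}=J_\mu(1_N)\prod_{(i,j)\in\mu}\bigl[N+i-1-2(j-1)/\beta\bigr]^{-1},
\]
where $J_\mu(1_N)$ is a polynomial in $N$. Products of traces are linear combinations of the $J_\mu$ with coefficients independent of $N$. The cumulant is therefore a rational function of $N$ whose poles lie in $|N|\leq2(k-1)/\beta$. Its Laurent series at infinity converges outside this disc. It coincides with~\eqref{eq:cum}, by uniqueness of asymptotic expansions.
\end{proof}

\begin{rmk}
For $\avg{\Tr Q}$ the only diagram with $\chi=2$ is a single link, of weight $1$. For $\beta=1$ there are three diagrams with $\chi=1$: the Sieber-Richter loop, and the same loop with its encounter at the end point or at the lead. Their weights are $-\gamma_2/\gamma_1^2$, $1/\gamma_1$ and $(\gamma_2-\gamma_1)/\gamma_1^2$. They cancel, in accordance with $\avg{\Tr Q}=1$.
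\end{rmk}

\begin{rmk}
With barriers, $\simeq$ cannot be replaced by equality. For $\beta=2$ and $r_a^2=R$, the variance of $\Tr Q$ is $2(1-R^{N+1})/[(1-R)^2(N^2-1)]$, see~\cite{FS,No26}. No expansion in $1/N$ detects the term $R^{N+1}$.
\end{rmk}

\begin{rmk}
Equality holds throughout~\eqref{eq:order} only when every trajectory is a single link, and these diagrams reproduce Wick's rule. Fix finitely many channels and their transparencies, and suppose that $\gamma_1\to\gamma$. By Theorem~\ref{thm:2}, the finite-dimensional distributions of $\sqrt N S^{\rm fl}_{ab}(\ep)$ converge to those of a centred circular Gaussian process with covariance
\[
\frac{T_aT_b\,(\delta_{aa'}\delta_{bb'}+\delta_{\beta,1}\delta_{ab'}\delta_{ba'})}{\gamma-i(\ep-\ep')}.
\]
These are Ericson fluctuations, jointly in channels and energies. For the distribution of a single entry see~\cite{KCDG}.
\end{rmk}

\begin{rmk}
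Within the stub model, Theorem~\ref{thm:1} also covers absorption and external parameters. For example, take $\beta=1$ and $A'=\exp(iN\ep/n'+ibY)$. Here $Y$ is Hermitian and antisymmetric, $\Tr Y^2=N/2$, and $\|Y\|\to0$ as $n\to\infty$. Then $\gamma_l$ in~\eqref{eq:rules} is replaced by $\gamma_l+\mu^2b^2$. For an encounter, $\mu$ is the number of direct junctions crossed forwards minus the number of partner junctions crossed backwards. For a link, $\mu$ is $0$ if it is parallel and $1$ otherwise. This is the form of the rule for a weak magnetic field in~\cite{MHBH}, so the equivalence holds throughout the crossover from $\beta=1$ to $\beta=2$.
\end{rmk}

\appendix

\section{The colour-flavour identity}\label{app:cf}
For $\beta=2$, identity~\eqref{eq:cf} is due to Zirnbauer~\cite{Zi}. For $\beta=1$ it reflects the relation between the COE and the group $O(n+1)$ found by Matsumoto~\cite{Ma}. We prove both cases by showing that the two sides solve the same differential equation.

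For $\beta=2$ let $\sigma$ run over $\pm$, and let $\psi^\sigma,\phi^\sigma$ be the components in $\cP^\sigma,\cQ^\sigma$. For $\beta=1$ let $\sigma$ take a single value, with $\psi^{\pm\sigma}=\psi$ and $\phi^{\pm\sigma}=\phi$. At first we do not set any components to zero. Let $E^\sigma_{ab}$ be the derivation that replaces $\psi^\sigma_b$ by $\psi^\sigma_a$, and let $\widetilde E^\sigma_{ab}$ be its analogue for $\phi$. Put
\[
\Delta=\sum_{\sigma,a,b}E^\sigma_{ab}E^\sigma_{ba},\qquad \Theta=\sum_{\sigma,a,b}(\psi_a^\sigma,\psi_b^{-\sigma})(\phi_a^{-\sigma},\phi_b^\sigma).
\]

\emph{The left-hand side.} Let $\Phi=\avg{e_U}$ be the average in~\eqref{eq:cf}. By invariance of the ensemble, $\Phi$ is unchanged under $\psi^\sigma\to\bar g\psi^\sigma$, $\phi^{-\sigma}\to g\phi^{-\sigma}$ for $g\in U(n)$. Hence $E^\sigma_{ba}\Phi=\widetilde E^{-\sigma}_{ab}\Phi$, and unitarity of $U$ gives
\be\label{eq:pde}
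\Delta\Phi=\sum_{\sigma,a,b}\avg{\bigl(\psi_a^\sigma,(\bU\psi)_b^{-\sigma}\bigr)\bigl(\phi_a^{-\sigma},(\bU'\phi)_b^\sigma\bigr)\,e_U}=\Theta\Phi .
\ee

\emph{The right-hand side.} Define $M:\cQ\to\cP$ by $M=\sum_{\sigma,a}\psi_a^\sigma\,(\phi_a^{-\sigma},\cdot\,)$. Then $(\psi,Z\phi)=\Str M^\tau Z$ and $\Theta=\Str M^\tau M$. For $e_Z=e^{(\psi,Z\phi)}$ we have $E^\sigma_{ab}e_Z=(\psi_a^\sigma,Z\phi_b^{-\sigma})e_Z$, and so
\[
\Delta e_Z=\bigl[\Str(M^\tau Z)^2+n\Str M^\tau Z\bigr]e_Z .
\]
Consider the vector field $\mathcal X=M-ZM^\tau Z$ on the space of matrices $Z$. Its divergence is a combination of the superdimensions of $\cP^\pm$ and $\cQ^\pm$, which vanish. Write $\mu_n=\Ber(1-ZZ^\tau)^{n/2}$. Using $\Str X^\tau=\Str X$, we find
\begin{align*}
\mathcal X\log\mu_n&=-n\Str\bigl[(1-ZZ^\tau)^{-1}(M-ZM^\tau Z)Z^\tau\bigr]=-n\Str M^\tau Z,\\
\mathcal X\log e_Z&=\Theta-\Str(M^\tau Z)^2 .
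\end{align*}
Therefore
\be\label{eq:div}
\mu_n\,(\Theta-\Delta)e_Z=\operatorname{div}(\mu_ne_Z\,\mathcal X).
\ee

\emph{Convergence and uniqueness.} Now set $\psi_a=\phi_a=0$ for $a\in\mathcal I$. Since $[E^\sigma_{ab},E^\sigma_{ba}]=E^\sigma_{aa}-E^\sigma_{bb}$, the operator $\Delta$ acts on the restricted series as
\[
\Delta'=\sum_\sigma\sum_{a,b\notin\mathcal I}E^\sigma_{ab}E^\sigma_{ba}+|\mathcal I|\sum_\sigma\sum_{a\notin\mathcal I}E^\sigma_{aa}.
\]
For each colour $a$, the coefficients of $e^{(\psi_a,Z\phi_a)}$ depend on $Z_F$ linearly through its minors. By the Cauchy-Binet formula these are at most $\Lambda^{1/2}$. Also $|\mu_n|=O(\Lambda^{d-n/2})$ for fixed $n$. So every coefficient of $\mu_ne_Z$ and of $\mu_ne_Z\mathcal X$ is $O(\Lambda^{d-|\mathcal I|/2})$. If $|\mathcal I|$ is large, the integrals converge, and~\eqref{eq:div} can be integrated without boundary terms at $\|Z_B\|=1$ or at infinity.

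Thus both sides of~\eqref{eq:cf} satisfy $\Delta'\Phi=\Theta\Phi$. Both equal $c_n$ at $\psi=0$, the left-hand side by invariance under $U\to e^{i\theta}U$. In the Fock inner product $E^\sigma_{ba}$ is the adjoint of $E^\sigma_{ab}$. Hence $\Delta'\geq k|\mathcal I|$ on polynomials homogeneous of degree $k$ in $\psi$. As $\Theta$ raises this degree by $2$, the equation determines $\Phi$ recursively. This proves~\eqref{eq:cf}.

\section{The universal limit}\label{app:limit}
We prove Lemma~\ref{lem:limit}; see~\cite{AW} for scalar results of this kind. In the Hamiltonian model write the eigenvalues of $H$ as $x_j/2n$, and put $f_n(x)=2/x$. In the stub model write the eigenvalues of $U$ as $e^{-ix_j/n'}$ with $|x_j|\leq\pi n'$, and put $f_n(x)=n^{-1}\cot(x/2n')$. In both cases let $u_j\in\C^N$ consist of the first $N$ components of the $j$-th normalized eigenvector, multiplied by $\sqrt n$. Define the Hermitian matrix
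\[
R_n(E)=\sum_ju_ju_j^\dagger\,f_n(E-x_j).
\]
Put $y=\diag(y_a)$ and $z=e^{iE/n'}$. The resolvent identity gives, for~\eqref{eq:heid} and~\eqref{eq:stub} respectively,
\[
S=1-2(1+iyR_ny)^{-1},\qquad S=-r+t\,(iR_n-1)\bigl[z+r+i(z-r)R_n\bigr]^{-1}t .
\]
The two expressions agree at $z=1$, and they are smooth there for Hermitian $R_n$. Moreover $z\to1$ and $\partial_Ez\to0$. It suffices to show that $(R_n,R_n')$, at finitely many energies, has the same limit law in both models.

In both models the points $x_j$ converge locally to the $\mathrm{Sine}_\beta$ process of density $1/2\pi$~\cite{Me}. The eigenvectors are Haar distributed and independent of the eigenvalues. So any finite set of the $u_j$ converges to independent standard Gaussian vectors, real for $\beta=1$ and complex for $\beta=2$. Since $f_n(x)\to2/x$, the sums restricted to $|x_j|\leq x_*$ have a common limit. It remains to show that the tails $|x_j|>x_*$ are small in probability as $x_*\to\infty$, uniformly in $n$.

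We use the following bound of Najnudel and Vir\'ag~\cite{NV}. The number of points $x_j$ in an interval of length $x$ differs from the value given by the uniform (respectively, semicircle) density by $O(\sqrt{\log(2+x)})$ in $L^2$, uniformly in $n$. In particular $\langle\sum_{|x_j|>x_*}x_j^{-2}\rangle=O(1/x_*)$. In the relevant range $f_n(x)=O(1/|x|)$ and $f_n'(x)=O(1/x^2)$. This controls the tails of $R_n'(E)$ and of $R_n(E)-R_n(0)$.

Given the eigenvalues, the tail of $R_n(0)$ has mean $-\sum_{|x_j|>x_*}f_n(x_j)\,1_N$. Its entries have variance $O(\sum_{|x_j|>x_*}x_j^{-2})$, because the matrices $u_ju_j^\dagger$ are exchangeable and have constant sum. Finally, $f_n$ is odd and the reference density is even. Integration by parts against the counting function then shows that $\sum_{|x_j|>x_*}f_n(x_j)=O(\sqrt{\log x_*}/x_*)$ in $L^2$. This completes the proof.

\begin{thebibliography}{99}
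\bibitem{AW} M. Aizenman and S. Warzel, On the ubiquity of the Cauchy distribution in spectral problems, Probab. Theory Relat. Fields \textbf{163} (2015), 61.
\bibitem{Ar} I. F. Araujo, Exact finite-channel Schur moments of the Wigner-Smith matrix with a tunnel barrier, arXiv:2610.04170.
\bibitem{Be} F. A. Berezin, \emph{Introduction to Superanalysis}, Reidel, 1987.
\bibitem{BK10} G. Berkolaiko and J. Kuipers, Moments of the Wigner delay times, J. Phys. A \textbf{43} (2010), 035101.
\bibitem{BK13} G. Berkolaiko and J. Kuipers, Combinatorial theory of the semiclassical evaluation of transport moments I, J. Math. Phys. \textbf{54} (2013), 112103.
\bibitem{BB} P. W. Brouwer and M. B\"uttiker, Charge-relaxation and dwell time in the fluctuating admittance of a chaotic cavity, Europhys. Lett. \textbf{37} (1997), 441.
\bibitem{BFB} P. W. Brouwer, K. M. Frahm and C. W. J. Beenakker, Phys. Rev. Lett. \textbf{78} (1997), 4737; Waves Random Media \textbf{9} (1999), 91.
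\bibitem{CDO} F. D. Cunden, A. Dahlqvist and N. O'Connell, Integer moments of complex Wishart matrices and Hurwitz numbers, arXiv:1809.10033.
\bibitem{CMSV} F. D. Cunden, F. Mezzadri, N. Simm and P. Vivo, Correlators for the Wigner-Smith time-delay matrix of chaotic cavities, J. Phys. A \textbf{49} (2016), 18LT01.
\bibitem{FS} Y. V. Fyodorov and H.-J. Sommers, Statistics of resonance poles, phase shifts and time delays in quantum chaotic scattering, J. Math. Phys. \textbf{38} (1997), 1918.
\bibitem{GST} A. Grabsch, D. V. Savin and C. Texier, Wigner-Smith time-delay matrix in chaotic cavities with non-ideal contacts, J. Phys. A \textbf{51} (2018), 404001.
\bibitem{Hua} L.-K. Hua, Inequalities involving determinants, Acta Math. Sinica \textbf{5} (1955), 463.
\bibitem{KCDG} S. K\"ohnes, J. Che, B. Dietz and T. Guhr, Universality emerging in a universality: derivation of the Ericson transition in stochastic quantum scattering and experimental validation, arXiv:2603.12068.
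\bibitem{KR} J. Kuipers and K. Richter, Transport moments and Andreev billiards with tunnel barriers, arXiv:1210.7948.
\bibitem{KSS} J. Kuipers, D. V. Savin and M. Sieber, Efficient semiclassical approach for time delays, New J. Phys. \textbf{16} (2014), 123018.
\bibitem{LSSS} N. Lehmann, D. V. Savin, V. V. Sokolov and H.-J. Sommers, Time delay correlations in chaotic scattering: random matrix approach, Physica D \textbf{86} (1995), 572.
\bibitem{Ma} S. Matsumoto, General moments of matrix elements from circular orthogonal ensembles, Random Matrices Theory Appl. \textbf{1} (2012), 1250005.
\bibitem{Me} M. L. Mehta, \emph{Random Matrices}, 3rd ed., Elsevier, 2004.
\bibitem{MHABH} S. M\"uller, S. Heusler, A. Altland, P. Braun and F. Haake, Periodic-orbit theory of universal level correlations in quantum chaos, New J. Phys. \textbf{11} (2009), 103025.
\bibitem{MHBH} S. M\"uller, S. Heusler, P. Braun and F. Haake, Semiclassical approach to chaotic quantum transport, New J. Phys. \textbf{9} (2007), 12.
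\bibitem{NV} J. Najnudel and B. Vir\'ag, Uniform point variance bounds in classical beta ensembles, Random Matrices Theory Appl. \textbf{10} (2021); arXiv:1904.00858.
\bibitem{No13} M. Novaes, A semiclassical matrix model for quantum chaotic transport, arXiv:1311.7287.
\bibitem{No15} M. Novaes, Statistics of time delay and scattering correlation functions in chaotic systems II, arXiv:1507.05526.
\bibitem{No22} M. Novaes, Time delay statistics for finite number of channels in all symmetry classes, Europhys. Lett. \textbf{139} (2022), 21001.
\bibitem{No23} M. Novaes, Semiclassical calculation of time delay statistics in chaotic quantum scattering, arXiv:2209.05963.
\bibitem{No26} M. Novaes, Semiclassical theory of transport, arXiv:2604.13193.
\bibitem{NK} M. Novaes and J. Kuipers, Effect of a tunnel barrier on time delay statistics, arXiv:2302.09030.
\bibitem{RS} K. Richter and M. Sieber, Semiclassical theory of chaotic quantum transport, Phys. Rev. Lett. \textbf{89} (2002), 206801.
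\bibitem{Ru} G. Ruzza, Jacobi beta ensemble and $b$-Hurwitz numbers, SIGMA \textbf{19} (2023), 100.
\bibitem{VWZ} J. J. M. Verbaarschot, H. A. Weidenm\"uller and M. R. Zirnbauer, Grassmann integration in stochastic quantum physics, Phys. Rep. \textbf{129} (1985), 367.
\bibitem{Wh} R. S. Whitney, Suppression of weak localization and enhancement of noise by tunneling in semiclassical chaotic transport, Phys. Rev. B \textbf{75} (2007), 235404.
\bibitem{Zi} M. R. Zirnbauer, Supersymmetry for systems with unitary disorder: circular ensembles, J. Phys. A \textbf{29} (1996), 7113.
\end{thebibliography}

\end{document}
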